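\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Borsuk--Ulam theorem inscribes one third of all rectangles in a smooth Jordan curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Hugelmeyer's theorem that the rectangles inscribed in a smooth Jordan curve realize the aspect ratio $\tan(\pi r/4)$ for a set of $r\in[0,1]$ of measure at least $1/3$. We present the chords of the curve as zeros of an explicit map $\C^2\to\C$, and we use a continuous branch of its argument to attach a sign to each rotation that produces no rectangle. One application of the Borsuk--Ulam theorem shows that three rotations of the same sign never compose to the identity. It follows that each sign occupies at most a third of the circle.
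\end{abstract}

\section{Introduction}

Toeplitz's inscribed square problem leads to the question of which rectangles can be inscribed in a given Jordan curve; see \cite{survey} for the history. For smooth curves, Schnirelman found a square \cite{Sch}, and Hugelmeyer found first the aspect ratio $\sqrt3$ \cite{H1} and then a third of all aspect ratios \cite{H2}. Greene and Lobb subsequently obtained every aspect ratio \cite{GL1}. Their argument is short, but it rests on a deep theorem of Shevchishin and Nemirovski, the nonexistence of Lagrangian Klein bottles in $\C^2$. Later proofs and extensions also depend on symplectic rigidity, through Maslov classes of Lagrangian tori \cite{GL2}, Floer homology \cite{GL3}, or microlocal sheaves \cite{AI}.

We identify the plane with $\C$ and write $S^1$ for the unit circle, with its rotation-invariant probability measure $\mu$. By a smooth Jordan curve we mean a smooth embedding $\gamma:S^1\to\C$, or its image. A rectangle is inscribed in $\gamma$ when its four vertices are distinct and lie on $\gamma$, and its aspect ratio is the quotient of the lengths of two adjacent sides. Our purpose is to prove the main theorem of \cite{H2} by elementary means.

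\begin{thm}[Hugelmeyer]
For any smooth Jordan curve $\gamma$, the set
$$X=\{r\in[0,1] : \text{some rectangle inscribed in $\gamma$ has aspect ratio } \tan(\pi r/4)\}$$
has Lebesgue measure at least $1/3$.
\end{thm}

Apart from Tietze's extension theorem and the existence of a continuous argument for a nowhere zero function on $S^2$, we quote two textbook facts.

\medskip
\noindent\textbf{Smooth Schoenflies theorem} (see \cite[Chapters 8 and 9]{Hirsch}). \emph{Every smooth Jordan curve is the image of $S^1$ under an orientation-preserving diffeomorphism of $\C$.}

\medskip
\noindent\textbf{Borsuk--Ulam theorem} (see \cite[\S4]{Deimling}). \emph{If $\Omega\subset\R^d$ is bounded and open, $0\in\Omega=-\Omega$, and $n<d$, then every continuous odd map $\partial\Omega\to\R^n$ has a zero.}

\medskip
The overall plan is due to Hugelmeyer: split the missing angles into two classes, exclude cyclic triples, and apply a sumset bound. He carries it out by capping off M\"obius strips of chords to get projective planes in $\R\times\R P^3$, computing the cohomology of their complements, and ordering them by three arguments with cup products and Poincar\'e duality. Here an explicit formula replaces the capping construction, Lemma 1 replaces the cohomology computation, and the short proof of Theorem 2 replaces all three cup product arguments. We do not need an ordering, and we do not reprove his results on arbitrary projective planes and M\"obius strips. Recording a chord by its midpoint goes back to Vaughan (see \cite{survey}). The Schoenflies theorem was used to study the strip of chords in \cite{FG}, and theorems of Borsuk--Ulam type were used in \cite{Aslam} to find rectangles of unspecified aspect ratio.

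Call a continuous map $F:\C^2\to\C$ \emph{admissible} if
\begin{itemize}
\item[(a)] $F(-p)=\overline{F(p)}$ for all $p$, and
\item[(b)] $F(0)<0$, and the set $\{p:\re F(p)\leq0\}$ is bounded.
\end{itemize}
Let $F$ be an admissible map whose zero set $Z$ is homeomorphic to $S^2$. Note that $Z=-Z$. The circle acts on $\C^2$ by scalar multiplication, and we put
$$E=\{u\in S^1 : \text{there is a point } p\in Z \text{ with } up\in Z\}.$$
For a sign $\eps=\pm1$, let $A_\eps$ be the set of $u\in S^1$ for which there is a continuous, odd, compactly supported function $\psi:\C^2\to\R$ such that
\begin{equation}\label{sign}
\eps\cdot\re\big(e^{i\psi(p)}F(up)\big)>0\qquad\text{for all }p\in Z.
\end{equation}
The next three statements hold for every such $F$. The first two are proved in Section 2, and the third in Section 3.

\begin{lem}
The sets $A_{+1}$ and $A_{-1}$ are open, and their union is $S^1\setminus E$.
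\end{lem}

\begin{thm}
Let $n\in\{2,3\}$ and $\eps=\pm1$. If $u_1,\dots,u_n\in A_\eps$, with repetitions allowed, then $u_1\cdots u_n\neq1$.
\end{thm}

\begin{thm}
$\mu(E)\geq1/3$.
\end{thm}

To deduce Theorem 1, we build an admissible map whose zeros are the oriented chords of $\gamma$, together with two extra points. The coordinates are chosen so that very short chords converge to those two points.

\begin{proof}[Proof of Theorem 1]
Choose an orientation-preserving diffeomorphism $\Gamma$ of $\C$ with $\Gamma(S^1)=\gamma$. We may assume that its derivative $D\Gamma(0)$ is the identity. Indeed, by polar decomposition, $D\Gamma(0)^{-1}$ is a product of two real matrix exponentials. Any exponential $e^B$ is the derivative at $0$ of the time-one flow of the vector field $a\mapsto Ba$, cut off inside the unit disk, so it is enough to precompose $\Gamma$ with two such flows.

The function $f(z)=|\Gamma^{-1}(z)|^2-1$ vanishes exactly on $\gamma$. Its gradient at $\Gamma(a)$, viewed as a complex number, is $N(a)=2(D\Gamma(a)^{T})^{-1}a$. This is nonzero for $a\neq0$, and equals $2a+O(|a|^2)$ near $0$. Hence $c(a)=\overline{a/N(a)}$, with $c(0)=1/2$, is a continuous nowhere zero function on $\C$, and
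\begin{equation}\label{df}
df_{\Gamma(a)}\big(c(a)v\big)=\re\big(\overline{N(a)}\,c(a)v\big)=\re(\bar av)\qquad\text{for all }a,v\in\C.
\end{equation}

For $p=(\zeta,v)\in\C^2$ with $v\neq0$, set
$$a=\bar\zeta v/|v|,\qquad z=\Gamma(a),\qquad w=c(a)v.$$
The map $(\zeta,v)\mapsto(z,w)$ is a homeomorphism of $\C\times(\C\setminus\{0\})$, with inverse given by $a=\Gamma^{-1}(z)$, $v=w/c(a)$, $\zeta=\bar av/|v|$. Multiplying $p$ by $u\in S^1$ leaves $a$ unchanged, so it takes $(z,w)$ to $(z,uw)$. In other words, it rotates the segment with endpoints $z\pm w$ about its midpoint. Define
$$F(\zeta,v)=
\begin{cases}
\dfrac{f(z+w)+f(z-w)}{2}+i\,\dfrac{f(z+w)-f(z-w)}{2|v|}&\text{if }v\neq0,\\[2ex]
|\zeta|^2-1+i\re\zeta&\text{if }v=0.
\end{cases}$$

We first check that $F$ is admissible. Since $|a|=|\zeta|$ and $\bar av=|v|\zeta$, Taylor's formula and (\ref{df}) give
$$f(z\pm w)=|\zeta|^2-1\pm|v|\re\zeta+O(|v|^2)$$
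as $v\to0$, uniformly for bounded $\zeta$. Thus $F$ is continuous. Replacing $p$ by $-p$ exchanges $z+w$ and $z-w$, which gives (a), and $F(0)=-1$. Suppose that $\re F(p)\leq0$. If $v=0$, then $|\zeta|\leq1$. If $v\neq0$, then, because $f\geq-1$, both points $z\pm w$ lie in the compact set $\{f\leq1\}$. This bounds $z$ and $w$, hence $a$, hence $\zeta$ and $v$. So (b) holds.

Next we check that $Z$ is a sphere. It is compact by (b). The zeros with $v=0$ are the two points $(\pm i,0)$. The zeros with $v\neq0$ are the points for which both $z+w$ and $z-w$ lie on $\gamma$. They form an open annulus, parameterized by
$$(z+w,\;z-w)=\big(\gamma(\xi),\;\gamma(e^{it}\xi)\big),\qquad \xi\in S^1,\quad 0<t<2\pi.$$
As $t$ tends to $0$ or $2\pi$, we have $v\to0$ uniformly in $\xi$. By compactness of $Z$, each end of the annulus therefore approaches the set $\{(\pm i,0)\}$, and, being connected, it converges to just one of these points. The map $p\mapsto-p$ exchanges the two ends, so their limits are different. Hence $Z$ is an annulus with each end closed up by its own point, which is a sphere.

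Theorem 3 now gives $\mu(E)\geq1/3$. Let $u\neq\pm1$. Multiplication by $u$ does not carry either of $(\pm i,0)$ into $Z$. So $u\in E$ if and only if there are $z$ and $w\neq0$ such that the four points $z\pm w$, $z\pm uw$ lie on $\gamma$. These points are the vertices of a rectangle of aspect ratio $|1-u|/|1+u|$, and every rectangle of this aspect ratio has this form. For $u=e^{i\pi r/2}$ with $0<r\leq1$, the ratio is $\tan(\pi r/4)$. Therefore
$$X=\{r\in(0,1] : e^{i\pi r/2}\in E\}.$$
The closed set $E$ is invariant under $u\mapsto-u$ and $u\mapsto u^{-1}$, so it occupies the same proportion of each quadrant of the circle. The measure of $X$ is thus $\mu(E)$, which is at least $1/3$.
\end{proof}

\section{Assigning signs to rotations}

We start with Lemma 1. The sign of a rotation will be the parity of an integer that comes from a branch of the argument.

\begin{proof}[Proof of Lemma 1]
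Since $Z$ is compact, a function $\psi$ that satisfies (\ref{sign}) for $u$ also satisfies it for all nearby rotations. So $A_\eps$ is open, and (\ref{sign}) shows that it is disjoint from $E$.

Now let $u\notin E$. The function $p\mapsto F(up)$ has no zero on the sphere $Z$, so it has a continuous argument $\phi:Z\to\R$. By (a), the sum $\phi(p)+\phi(-p)$ takes values in $2\pi\Z$. Since $Z$ is connected, this sum is a constant $2\pi k$, which means that $\pi k-\phi$ is odd. Using Tietze's theorem and a cutoff, extend $\pi k-\phi$ to a continuous compactly supported function $\chi$ on $\C^2$, and put $\psi(p)=\frac12(\chi(p)-\chi(-p))$. Then $\psi=\pi k-\phi$ on $Z$, so
$$e^{i\psi(p)}F(up)=(-1)^k|F(up)|\qquad\text{for all }p\in Z.$$
Hence $u\in A_\eps$ for $\eps=(-1)^k$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Suppose that $u_1\cdots u_n=1$, and read indices modulo $n$. We can then choose $t_j\in S^1$ with $t_{j+1}=u_jt_j$ for all $j$. Let $\psi_j$ satisfy (\ref{sign}) for $u_j$, and define
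$$G_{j+1}(p)=e^{i\psi_j(t_jp)}F(t_{j+1}p).$$
Each $G_j$ is admissible, because the functions $\psi_j$ are odd and compactly supported. If $G_j(p)=0$, then $t_jp\in Z$, and we may apply (\ref{sign}) at the point $t_jp$. This shows that
\begin{equation}\label{cycle}
G_j(p)=0\quad\Longrightarrow\quad\eps\cdot\re G_{j+1}(p)>0.
\end{equation}

Let $h=\max_j\re G_j$ if $\eps=1$, and let $h=\min_j\re G_j$ if $\eps=-1$. The function $h$ is continuous, even, negative at $0$, and positive outside a bounded set. So $\Omega=\{h<0\}$ is a bounded symmetric open neighborhood of $0$ in $\C^2=\R^4$, and $h=0$ on $\partial\Omega$. The map
$$(\im G_1,\dots,\im G_n):\partial\Omega\to\R^n$$
is odd and $n<4$, so by the Borsuk--Ulam theorem it vanishes at some point $p$. At this point all the numbers $G_j(p)$ are real, and the equation $h(p)=0$ says that $\max_j\eps G_j(p)=0$. Thus $G_j(p)=0$ for some $j$, while $\eps G_{j+1}(p)\leq0$. This contradicts (\ref{cycle}).
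\end{proof}

\section{Measuring the two classes}

Before estimating measures, we note that the results of \cite{Sch} and \cite{H1} quoted above already follow.

\begin{crl}
The aspect ratios $1$ and $\sqrt3$ both occur among the rectangles inscribed in any smooth Jordan curve.
\end{crl}

\begin{proof}
For the map $F$ built in Section 1, we must show that $i$ and $e^{2\pi i/3}$ lie in $E$. The latter has cube $1$, so by Theorem 2 it lies in neither $A_{+1}$ nor $A_{-1}$. Replacing $\psi$ by $-\psi$ in (\ref{sign}) and using (a), we see that $A_\eps=-A_\eps$. Since $i\cdot(-i)=1$, the point $i$ lies in neither set as well. Now apply Lemma 1.
\end{proof}

The last ingredient is a special case of Raikov's inequality \cite{Raikov}, which \cite{H2} invokes in the form of Kemperman's theorem. To keep the paper self-contained, we include a proof by the classical device of passing to the intersection and union of two translates; see \cite{Tao} for background.

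\begin{lem}
Let $A\subseteq S^1$ be open, and suppose that $u_1u_2u_3\neq1$ for all $u_1,u_2,u_3\in A$. Then $\mu(A)\leq1/3$.
\end{lem}

\begin{proof}
Let $\alpha=\mu(A)$, which we may assume is positive. Starting with $B_0=C_0=A$, we construct open sets $B_k$ and $C_k$ such that
$$B_k\cdot C_k\subseteq A\cdot A,\qquad \mu(B_k)+\mu(C_k)=2\alpha,\qquad 0<\mu(B_k)\leq(1-\alpha)^k\alpha.$$
Given such a pair, pick $b\in B_k$. The set $bC_k$ lies in $A\cdot A$, which is disjoint from $A^{-1}$. So $\alpha\leq\mu(C_k)\leq1-\alpha$. The function $t\mapsto\mu(B_k\cap tC_k)$ is continuous on $S^1$, and by Fubini's theorem its mean is $\mu(B_k)\mu(C_k)$. Choose $t$ at which it takes this value, and put
$$B_{k+1}=B_k\cap tC_k,\qquad C_{k+1}=C_k\cup t^{-1}B_k.$$
Then $B_{k+1}\cdot C_{k+1}\subseteq B_k\cdot C_k$, the sum of the two measures is unchanged, and $0<\mu(B_{k+1})\leq(1-\alpha)\mu(B_k)$. This completes the construction. For every $k$ we now have $2\alpha\leq(1-\alpha)^k\alpha+1-\alpha$, and letting $k\to\infty$ gives $\alpha\leq1/3$.
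\end{proof}

\begin{proof}[Proof of Theorem 3]
By Lemma 1, the complement of $E$ is the union of the open sets $A_{+1}$ and $A_{-1}$. By Theorem 2 and Lemma 2, each of them has measure at most $1/3$. Hence $\mu(E)\geq1/3$.
\end{proof}

\end{document}
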